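\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\P{\mathbb P}
\def\O{\mathcal O}\def\E{\mathcal E}\def\F{\mathcal F}\def\U{\mathcal U}\def\V{\mathcal V}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cI{\mathcal I}\def\cQ{\mathcal Q}
\def\D{\mathfrak D}\def\ft{\mathfrak t}\def\fa{\mathfrak a}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Syst}{Syst}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\phi}{\varphi}

\title{The descendent theory of stable pairs on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
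We compute in closed form all reduced descendent stable pair invariants of $X\times\C$, for $X$ a K3 surface, in every curve class. The answer is the Katz--Klemm--Vafa function $1/\Theta^2\Delta$ multiplied by the exponential of three explicit residues. A formula of the same kind gives the descendent integrals on the moduli spaces of higher rank stable pairs $\O^n\to\E$, in classes of minimal degree. We deduce that the primitive descendent series of $X\times\C$ are quasi-Jacobi forms satisfying two holomorphic anomaly equations, as predicted by Oberdieck and Schimpf.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
The stable pair invariants of a threefold are integrals of descendent classes over moduli spaces of pairs $\O\to\F$. For the threefold $X\times\C$, with $X$ a projective K3 surface, the integral of $1$ is given by the Katz--Klemm--Vafa (KKV) formula \cite{KKV,KY,PT}. Bakker and Jorza \cite{BJ} found its analog for pairs $\O_X^n\to\E$ of higher rank. This paper evaluates all the descendent integrals in both settings.

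Let $\Lambda=H^*(X,\Q)$, let $\omega$ be the point class, and let $\delta=1+\omega$ be the Mukai vector of $\O_X$. We use both the Poincar\'e and the Mukai pairing,
\[a\cdot b=\int_Xab,\qquad (a,b)=\int_X(a_1b_1-a_0b_2-a_2b_0),\qquad a_i,b_i\in H^{2i}(X).\]
The descendents $\tau_j(\gamma)$, for $j\ge0$ and $\gamma\in\Lambda$, and their integrals $\langle\,\cdot\,\rangle_{k,D}$ over pairs of class $D$ and Euler characteristic $k$ are recalled in \S\ref{defs}. For $f=\sum\gamma_jx^j/j!\in\Lambda[x]$ put $\tau(f)=\sum\tau_j(\gamma_j)$. The coordinates of the $\gamma_j$ are treated as formal variables, so $\langle e^{\tau(f)}\rangle_{k,D}$ records every invariant.

Write $D_y=y\frac d{dy}$, $D_q=q\frac d{dq}$, and
\[\Theta(y)=(y^{1/2}-y^{-1/2})\prod_{i\ge1}\frac{(1-yq^i)(1-y^{-1}q^i)}{(1-q^i)^2},\qquad\Delta=q\prod_{i\ge1}(1-q^i)^{24}.\]
Let $A(y)=D_y\log\Theta(y)$, and let $G_i$ be the Eisenstein series, normalized by
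\[\zeta(s):=A(e^s)=\frac1s-2\sum_{i\ge2\text{ even}}G_i\frac{s^{i-1}}{(i-1)!}.\]
With $y=e^\sigma$, set
\begin{equation}\label{xb}x(s)=\zeta(s)+\zeta(\sigma),\qquad b(s)=\zeta(s+\sigma)-\zeta(s),\end{equation}
and for polynomials $g,h$ define
\begin{gather*}
\cA(g)=\Res_{s=0}g(x(s)),\qquad\cB(g)=\Res_{s=0}g(x(s))\,b(s),\\
\cC(g,h)=\Res_{s'=0}\Res_{s=0}g(x(s))\,h(x(s'))\,\zeta'(s'-s).
\end{gather*}
Extend $\cC$ to $\Lambda[x]$ using the Mukai pairing, and for $v\in\Lambda$ put
\[\Phi_v(f)=\cA(v\cdot f)+\cB(\delta\cdot f)+\tfrac12\cC(f,f).\]
Coefficients $[y^kq^d]$ are taken by expanding first in $q$ and then around $y=0$.

\begin{theoremletter}\label{A}
Let $D$ be any nonzero effective class, $k\in\Z$, and $v=D+k\omega$. Then
\[\big\langle e^{\tau(f)}\big\rangle_{k,D}=(-1)^{k+1}\sum_{m\mid v}\frac1m\,\big[y^{k/m}q^{D^2/2m^2}\big]\,\frac{\exp\Phi_{v/m}\big(f(mx)\big)}{\Theta(y)^2\,\Delta}.\]
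\end{theoremletter}

There is no restriction on the insertions; in particular, descendents of $1$ are allowed. The case $f=0$ is the KKV formula. One finds $\cB(x^2/2)=D_q\log\Theta$, so multiples of $f=\omega x^2/2$ give the formula of \cite{MPT} for point insertions.

Next let $D$ have minimal degree (\S\ref{sheaves}), and let $v=(r,D,a)$ with $r\geq0$. The space $\Syst^n(v)$ parametrizes stable sheaves $\E$ with Mukai vector $v$ together with an $n$-dimensional space of sections. For $n=1$ and $r=0$ it is the space of stable pairs on $X$, and the threefold invariants are integrals against $c(\Omega)$, the total Chern class of its cotangent bundle. With $y_i=e^{\sigma_i}$, define $\Phi^n_v$ like $\Phi_v$, after replacing \eqref{xb} by
\[x(s)=\zeta(s)+\frac1n\sum_{i=1}^n\zeta(\sigma_i),\qquad b(s)=\sum_{i=1}^n\big(\zeta(s+\sigma_i)-\zeta(s)\big).\]

\begin{theoremletter}\label{B}
For all $n\ge1$ and $r\ge0$, with $\chi=r+a$,
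\begin{multline*}
\int_{\Syst^n(v)}c(\Omega)\,e^{\tau(f)}\\
=\frac{(-1)^{n(\chi+1)}}{n!}\big[(y_1\cdots y_n)^\chi q^{(v,v)/2}\big]\,\frac{\exp\Phi_v^n(f)}{\Delta\prod_i\Theta(y_i)^{2n}}\prod_{i\ne j}\frac{\Theta(y_i/y_j)}{1+A(y_i)-A(y_j)}.
\end{multline*}
\end{theoremletter}

At $f=0$ the left side is the signed Euler characteristic computed in \cite{BJ}. At the other extreme, insertions of top degree give the ordinary intersection numbers of the descendents.

Finally, let $\pi:X\to\P^1$ be elliptic with a section and fiber class $F$. Let $W$ be the sum of $F$ and the section, so that $W^2=0$ and $W\cdot F=1$. Put
\[Z(P)=\sum_{d\ge-1}\sum_{k\in\Z}(-y)^kq^d\langle P\rangle_{k,W+dF}.\]
Let $\wp=-D_yA-2G_2$. The polynomial ring $\cQ=\Q[A,G_2,\wp,D_y\wp,G_4]$, with generators of weights $1,2,2,3,4$, consists of meromorphic quasi-Jacobi forms of index $0$. Set $w(W)=1$, $w(F)=-1$, and $w(\gamma)=0$ for $\gamma\in\{W,F\}^\perp\subset\Lambda$.

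\begin{theoremletter}\label{C}
If each $\gamma_i$ is of one of these three types, then $Z(\prod_i\tau_{j_i}(\gamma_i))$ lies in $\Theta^{-2}\Delta^{-1}\cQ$. It is a meromorphic quasi-Jacobi form of index $-1$ and weight $-10+\sum_i(j_i+w(\gamma_i))$. Its derivatives with respect to $A$ and $G_2$ are given by the holomorphic anomaly equations of Theorem \ref{hae}.
\end{theoremletter}

We make no modularity claim for $n>1$.

\subsection{Descendent invariants}\label{defs}
Let $\C^*$ act on $\C$ with tangent character $\ft$ of weight $t$. The space $P_k(X\times\C,D)$ of stable pairs has a reduced virtual class of dimension $1$, and $\langle\,\cdot\,\rangle_{k,D}$ is the integral over it, defined by localization \cite{MPT,PT}. If $\mathbb F$ is the universal sheaf and $\gamma\in H^{2d}(X)$, then $\tau_j(\gamma)$ is the equivariant pushforward along $X\times\C$ of
\[\Big(\ch_{j+2-d}(\mathbb F-\O)+\frac{c_2(X)}{24}\ch_{j-d}(\mathbb F-\O)\Big)\gamma.\]
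This is the class $\widetilde{\ch}_{j+2-d}(\gamma)$ of \cite{OS}. Each invariant is a rational multiple of a known power of $t$, so we set $t=1$.

On $\Syst^n(v)$, with universal pair $\U\boxtimes\O\to\E$, we let $\tau_j(\gamma)$ be the part of complex degree $j$ of
\begin{equation}\label{taudef}e^{-c_1(\U)/n}\int_X\big((1-e^{-t})\,v(\E)-\ch(\U)\,\delta\big)\gamma,\qquad v(\E)=\ch(\E)\delta.\end{equation}
Here $t$ has degree $1$ and is then set to $1$. For $n=1$, $r=0$ this is the restriction of the threefold descendent to pairs supported on $X\times0$.

\subsection{Earlier work on descendents on K3 surfaces}
Kawai and Yoshioka \cite{KY} computed the Euler characteristics of $\Syst^1(0,D,k)$, and \cite{BJ} treated higher ranks. Maulik, Pandharipande and Thomas \cite{MPT} added point insertions. Pandharipande and Thomas \cite{PT} treated all curve classes without insertions. Our passage from primitive to arbitrary classes (\S\ref{threefold}) is their argument and is not new; see also the multiple cover formulas of Oberdieck and Pandharipande \cite{OP}.

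Oberdieck and Schimpf \cite[\S5]{OS} conjectured the quasi-Jacobi property, with the index and weight of Theorem \ref{C} (their Conjecture H), together with reduced anomaly equations. From these they derived conjectural formulas for the stationary theory, in which $\tau_j(1)$ is excluded. An exponential of three residue series also appears in Oberdieck's conjecture for the stationary Gromov--Witten theory of $X$ \cite{Ob2}. Theorem \ref{A} shows that, in terms of the Mukai pairing, this shape holds for the entire stable pair theory.

The proof has two main inputs. One is Markman's monodromy \cite{Mar}, in the form given by Oberdieck \cite{Ob1}. The other is the trace formula for Hilbert schemes \cite{CO,LQW,QY}, whose Wick expansion was used in \cite{ACCX,HM} to prove Qin's quasimodularity conjecture. Trading one insertion for another by orthogonal invariance is an idea from \cite{Ob2}. The substitution $x=\zeta(s)+\text{const}$ is familiar from gauge theory with adjoint matter \cite{NO}.

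\subsection*{Outline}
Section \ref{s2} reduces everything to integrals over moduli spaces of sheaves. In Section \ref{s3} we show that those integrals are Gaussian and prove the three theorems. The identities between elliptic functions that we need are proved in Section \ref{s4}.

\section{Sheaves and stable pairs on K3 surfaces}\label{s2}
\subsection{Moduli of sheaves}\label{sheaves}
Fix a polarization of $X$. A divisor class has \emph{minimal degree} if its degree is the smallest positive degree of a divisor on $X$. For each $g\ge0$, some K3 surface has such a class of square $2g-2$ \cite[\S2.1]{BJ}.

Below, $v$ is either $(r,D,a)$ with $D$ of minimal degree, or $v_N=1-(N-1)\omega$. The moduli space $M=M(v)$ of stable sheaves is then smooth, projective and symplectic of dimension $(v,v)+2$, and $M(v_N)=X^{[N]}$. Let $\E$ be a universal sheaf, twisted if $M$ is not fine. The class $v(\E)$ is well defined up to a factor $e^z$ with $z\in H^2(M,\Q)$; see \cite[\S2.1]{Ob1}.

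Let $u_j(\gamma)\in H^{2j}(M)$ be the components of $\int_Xv(\E)\gamma$. We also regard the $u_j(\gamma)$, $j\ge1$, as symbols linear in $\gamma$ which generate a free graded algebra $\mathbb D_v$. We put $u_0(\gamma)=v\cdot\gamma$ and $u(\sum\gamma_jx^j/j!)=\sum u_j(\gamma_j)$.

Multiplying $v(\E)$ by $e^z$ changes $u(f(x))$ to $u(f(x+z))$. Let $\mathsf d$ be the derivation of $\mathbb D_v$ with $\mathsf d\,u(f)=u(f')$, and call $P\in\mathbb D_v$ \emph{invariant} if $\mathsf dP=0$. The cohomology class of an invariant element does not depend on the normalization of $v(\E)$.

\begin{theorem}[{\cite{Mar}, \cite[Theorem 2.9]{Ob1}}]\label{univ}
If $(v,v)>0$, then $v(\E)$ can be normalized so that $\int_Mc(T_M)\prod_iu_{j_i}(\gamma_i)$ depends only on the $j_i$ and the numbers $(v,v)$, $v\cdot\gamma_i$ and $(\gamma_i,\gamma_l)$.
\end{theorem}

\subsection{Higher rank pairs}
Write $\nabla g(x)=g(x)-g(x-1)$ and $\bar z=\frac1n\sum z_i$, and set
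\[L_z(x)=\log(1+x/z),\qquad Y(z)=z^\chi\exp u(\delta L_z).\]

\begin{proposition}\label{push}
We have $\displaystyle\int_{\Syst^n(v)}c(\Omega)e^{\tau(f)}=\frac{(-1)^{n\chi}}{n!}\int_Mc(T_M)\,P$, where
\begin{align*}
P&=\Res_{z_1=0}\cdots\Res_{z_n=0}\ I(z)\prod_{i\ne j}\frac{z_i-z_j}{1+z_i-z_j},\\
I(z)&=\exp\Big(u\big(\nabla f(x+\bar z)\big)-\sum_i\delta\cdot f(\bar z-z_i)\Big)\prod_i\frac{Y(z_i-1)}{Y(z_i)}.
\end{align*}
Each homogeneous component of $P$ is invariant.
\end{proposition}
\begin{proof}
Stability gives $H^2(\E)=0$ at every point of $M$. So the derived pushforward $\V$ of $\E$ to $M$ is represented by a map of bundles $\V_0\to\V_1$. By Riemann--Roch $\ch_j(\V)=u_j(\delta)$, so $Y(z)=\sum c_j(\V)z^{\chi-j}$.

The space $\Syst^n(v)$ is the zero scheme of $\U\to\V_1$ in the Grassmann bundle $\mathrm{Gr}(n,\V_0)$. It is smooth of the expected dimension $\dim M+n(\chi-n)$ \cite[Lemma 5.117]{KY}. Hence its class is the Euler class of $\U^\vee\otimes\V_1$, and its tangent bundle is $T_M+\U^\vee\otimes\V-\U^\vee\otimes\U$ in $K$-theory. If $z_i$ are the Chern roots of $\U^\vee$, then
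\[c(\Omega)=c(T_M)\,\frac{\prod_i(-1)^\chi Y(z_i-1)}{\prod_{i\ne j}(1+z_i-z_j)}.\]
By \eqref{taudef}, the exponential in $I(z)$ is $e^{\tau(f)}$. The Gysin formula for Grassmann bundles shows that a symmetric function $\psi(z)$ on $\Syst^n(v)$ pushes forward to
\[\frac1{n!}\Res_{z_1=0}\cdots\Res_{z_n=0}\ \psi(z)\frac{\prod_{i\ne j}(z_i-z_j)}{\prod_iY(z_i)}.\]
This proves the formula. Finally, $\mathsf d$ acts on the integrand of $P$ as $\sum\partial/\partial z_i$, and a derivative has no residue.
\end{proof}

\subsection{From the threefold to the surface}\label{threefold}
For any effective $D$, let $\F$ be the universal sheaf on the space $P_k(X,D)$ of pairs on the surface. Let $\mathsf T=R\Gamma(\F)-R\mathrm{Hom}(\F,\F)$, which has rank $D^2+k$. Define
\[\langle P\rangle^X_{k,D}=\int_{[P_k(X,D)]^{\rm red}}e(\mathsf T^\vee\otimes\ft)\,P\,\Big|_{t=1}.\]
If $D$ has minimal degree, then $P_k(X,D)=\Syst^1(0,D,k)$ has tangent bundle $\mathsf T+\O$, and $\langle P\rangle_{k,D}^X=\int c(\Omega)P$.

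\begin{proposition}[after \cite{PT}]\label{mcf}\leavevmode
\begin{enumerate}
\item $\displaystyle\langle e^{\tau(f)}\rangle_{k,D}=\sum_{m\mid(k,D)}\frac{(-1)^{k-k/m}}m\big\langle e^{\tau(f(mx))}\big\rangle^X_{k/m,D/m}$.
\item The bracket $\langle\,\cdot\,\rangle^X_{k,D}$ vanishes if $D^2<-2$. Otherwise it is preserved by any isometry $H^2(X,\Q)\to H^2(X',\Q)$ which takes $D$ to an effective integral class.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By \cite[\S\S5--6]{PT}, the only fixed components which contribute are the spaces $P_{k/m}(X,D/m)$, consisting of pairs pulled back to the $m$-fold thickening of $X\times0$. They carry the reduced class of the surface.

On such a component $\mathbb F|_{X\times 0}=(1-\ft^{-m})\F$ in $K$-theory. By Serre duality, the virtual tangent bundle of the threefold theory is $\sum_{i=0}^{m-1}(\mathsf T\ft^{-i}-\mathsf T^\vee\ft^{m-i})$. For $0<i<m$, the Euler classes of $\mathsf T\ft^{-i}$ and $\mathsf T^\vee\ft^i$ differ by the sign $(-1)^{k/m}$. The inverse Euler class of the moving part is therefore $(-1)^{k-k/m}e(\mathsf T^\vee\ft^m)$.

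So the contribution to $\langle\prod\tau_{j_i}(\gamma_i)\rangle$ is this sign times the surface integral at $t=m$. That integral is homogeneous of degree $\sum j_i-1$ in $t$.

(2) Let $D^2=2g-2$ and $N=k+g-1$. By \cite{KT}, $P_k(X,D)$ embeds in $X^{[N]}\times|D|$, and its reduced class pushes forward to
\[c_N\big(\O(D)^{[N]}\boxtimes\O(1)\big)\cap[X^{[N]}\times\P^g].\]
Here $\P^g\subset|D|$ is a linear subspace, empty if $g<0$. In $K$-theory, $\F=\O-I^\vee(-D)\boxtimes\O(-1)$, where $I$ is the universal ideal sheaf. The bracket is thus a tautological integral on $X^{[N]}$. It depends only on the intersection numbers of $D$ and the insertions, by \cite{EGL} or by the graph expansion in Lemma \ref{hilb} below.
\end{proof}

\section{Computation of descendent integrals}\label{s3}
\subsection{Preparations}
For $|q|<|w|<1$ let
\[p(w)=\sum_{i\ne0}\frac{w^i}{1-q^i}=-A(w)-\frac12.\]
For polynomials $g,h$ define
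\[\mu(g)=[w^0]g(p),\qquad\kappa(g,h)=-\sum_{i\ne0}\frac i{1-q^i}\,[w^i]g(p)\,[w^{-i}]h(p).\]
The form $\kappa$ is symmetric, because $\frac1{1-q^i}+\frac1{1-q^{-i}}=1$ and $h(p)\,dg(p)$ is exact. Extend it to $\Lambda[x]$ by the Mukai pairing. Let $\mathbb E_v:\mathbb D_v\to\Q[[q]]$ be the linear map with
\[\mathbb E_v\big(e^{u(f)}\big)=\exp\big(\mu(v\cdot f)+\tfrac12\kappa(f,f)\big).\]
Since $p(q^{1/2}w)$ is divisible by $q^{1/2}$,
\begin{equation}\label{order}\mathbb E_v(P)=O(q^{j/2})\quad\text{for $P$ homogeneous of degree }j.\end{equation}
Also $\mu(x)=0$, $\mu(x^2)=-2q+O(q^2)$ and $\kappa(x,x)=q+O(q^2)$.

On Hilbert schemes we take $\E$ to be the universal ideal sheaf, and we put
\[H(f)=\sum_{N\ge0}q^{N-1}\int_{X^{[N]}}c(T)\,e^{u(f)}.\]
Decompose $f=f_0+f_1+f_2$ with $f_d\in H^{2d}(X)[x]$, and write $f_1=\sum\alpha_jx^j/j!$.

\begin{lemma}\label{hilb}\leavevmode
\begin{enumerate}
\item If $f_0=0$, then $H(f)=\Delta^{-1}\exp\big(\mu(1\cdot f)+\frac12\kappa(f,f)\big)$.
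\item In general $H(f)=H(f_0+f_2)\exp\sum_{i,j}(\alpha_i,\alpha_j)K_{ij}$, for series $K_{ij}=K_{ji}$ which depend only on $f_0$ and $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\fa_i(\gamma)$, $i\neq0$, be the Nakajima operators, with $[\fa_i(\gamma),\fa_{-i}(\gamma')]=-i\,\gamma\cdot\gamma'$. For $\gamma\in H^{2d}(X)$, let $\mathfrak G_j(\gamma)$ be multiplication by the part of complex degree $j+d$ of $\int_X\ch(\O_{\mathcal Z})\mathrm{td}_X\gamma$, where $\mathcal Z$ is the universal subscheme. We use three known facts.

(a) By \cite[Theorem 4.6]{LQW},
\[\mathfrak G_j(\gamma)=-\frac1{(j+2)!}\sum_{i_1+\dots+i_{j+2}=0}{:}\fa_{i_1}\cdots\fa_{i_{j+2}}{:}(\gamma)+\cdots.\]
Each monomial is applied to the pushforward of $\gamma$ along the small diagonal. The omitted terms are universal multiples of monomials ${:}\fa_{i_1}\cdots\fa_{i_j}{:}(c_2(X)\gamma)$.

(b) By \cite{CO} and \cite[Lemma 3.2]{QY}, the series $\Delta\sum_Nq^{N-1}\int_{X^{[N]}}c(T)\prod\mathfrak G_{j_i}(\gamma_i)$ is the normalized $q$-trace of $\prod\mathfrak G_{j_i}(\gamma_i)$ against the Ext vertex operator.

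(c) This trace obeys Wick's rule \cite[\S3]{ACCX}. Its value on a product of Nakajima operators is a sum over partial pairings of the factors. An unpaired $\fa_{-i}(\gamma)$ contributes $\int_X\gamma/(1-q^i)$. An ordered pair $\fa_i(\gamma),\fa_{-i}(\gamma')$ contributes $-i\,\gamma\cdot\gamma'/(1-q^i)$, and other pairs contribute $0$.

Now $v(\E)=\delta-\ch(\O_{\mathcal Z})\mathrm{td}_X(1-\omega)$. Hence $\log(\Delta H(f))$ is $\delta\cdot f(0)$ plus a sum over connected graphs, whose vertices are monomials from (a) and whose edges are pairings. Suppose a graph has first Betti number $l$ and its vertices carry the classes $\beta_i$. Contracting the diagonals shows that it contributes $\int_Xc_2(X)^l\prod\beta_i$ times a series independent of the classes.

If a nonzero term involves $f_1$, then exactly two vertices carry classes $\alpha_i,\alpha_j$, and all the others carry classes in $H^0(X)$. This gives (2).

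If $f_0=0$, only two graphs survive. A single vertex $u_j(\omega)=-\mathfrak G_{j-2}(\omega)$ without edges contributes $\mu(x^j/j!)$. Two vertices $u_i(\alpha)=-\mathfrak G_{i-1}(\alpha)$ and $u_j(\alpha')$ joined by one edge contribute $(\alpha,\alpha')\kappa(x^i/i!,x^j/j!)$. Since $u_0(\omega)=1=\mu(1)$ and $u_1(\omega)=0=\mu(x)$, we obtain (1).
\end{proof}

\subsection{Integrals over moduli of sheaves}
\begin{theorem}\label{gauss}
For every invariant $P\in\mathbb D_v$,
\[\int_{M(v)}c(T)\,P=\big[q^{(v,v)/2}\big]\frac{\mathbb E_v(P)}\Delta.\]
\end{theorem}
\begin{proof}
\emph{Step 1: $(v,v)\le0$.} If $(v,v)<-2$, both sides vanish. If $(v,v)=-2$, both equal the constant term of $P$.

If $(v,v)=0$, then $M$ is a K3 surface. Both sides are $24P$ for constant $P$. By \eqref{order} and $\mu(x)=0$, both vanish in degrees other than $0$ and $2$. The invariants of degree $2$ are spanned by
\[u_1(\gamma)u_1(\gamma')-u_0(\gamma)u_2(\gamma')-u_0(\gamma')u_2(\gamma),\]
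because no nonzero $u_2(\gamma)$ is invariant. On this element the right side is $(\gamma,\gamma')+2(v\cdot\gamma)(v\cdot\gamma')$. So is the left side, since $\gamma\mapsto\sqrt{\mathrm{td}_M}\sum_ju_j(\gamma)$ preserves the Mukai pairing \cite{Muk,HS}.

If $(v,v)>0$, Witt's theorem and Theorem \ref{univ} let us assume that $v=v_N$.

\emph{Step 2: a subspace of insertions.} Fix $\alpha\in H^2(X,\Z)$ with $\alpha^2=2$, and suppose $P$ involves only classes in the span $\Lambda'$ of $1,\omega,\alpha$. Choose an embedding $\iota_0:\Lambda'\to H^2(X,\Q)$ which preserves the Mukai pairing, and put
\[\iota(\gamma)=\iota_0(\gamma)+(v_N\cdot\gamma)\,\omega.\]
Then $(\iota\gamma,\iota\gamma')=(\gamma,\gamma')$ and $v_N\cdot\iota\gamma=v_N\cdot\gamma$. So $\iota P$ is invariant, and $\mathbb E_{v_N}(\iota P)=\mathbb E_{v_N}(P)$. For $N\ge2$, the elements $P$ and $\iota P$ have the same integral by Theorem \ref{univ}. Since $\iota P$ involves no class in $H^0(X)$, Lemma \ref{hilb}(1) proves the theorem for $P$.

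\emph{Step 3: all insertions.} Let $\xi=u_1(\omega)$. Then $\mathsf d\xi=1$, and $\xi$ vanishes on $X^{[N]}$. For any $P$, the element $P^\natural=\sum_j(-\xi)^j\mathsf d^jP/j!$ is invariant and has the same class as $P$. It equals $P$ if $P$ is invariant. So it suffices to prove that $H(f)$ equals
\[\widetilde H(f)=\sum_Nq^{N-1}\cdot\big[q^{N-1}\big]\,\Delta^{-1}\mathbb E_{v_N}\big((e^{u(f)})^\natural\big).\]
We claim that $\widetilde H$ also has the shape described in Lemma \ref{hilb}(2).

Put $f^z(x)=f(x+z)$ and $c(z)=\kappa(\omega x,f^z)$, and note that $c$ depends only on $f_0$. Since $\mu(x)=0$ and $(\omega,\omega)=0$, we have $\mathbb E_{v_N}(\xi^je^{u(f^z)})=c(z)^j\,\mathbb E_{v_N}(e^{u(f^z)})$. Let $z_*$ be the formal solution of $z_*+c(z_*)=0$. Lagrange inversion gives
\[\mathbb E_{v_N}\big((e^{u(f)})^\natural\big)=\sum_j[z^j]\,(-c(z))^j\,\mathbb E_{v_N}\big(e^{u(f^z)}\big)=\frac{\mathbb E_{v_N}(e^{u(f^{z})})}{1+c'(z)}\bigg|_{z=z_*}.\]
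After division by $\Delta$, this has the form
\[e^{(N-1)\ell(q)}\,R(q)\exp\sum(\alpha_i,\alpha_j)K'_{ij}(q).\]
Here $\ell$ and $K'_{ij}$ depend only on $f_0$, and $R$ depends only on $f_0$ and $f_2$. None of them depends on $N$. Let $q_*$ solve $q_*=qe^{\ell(q_*)}$. A second Lagrange inversion gives
\[\widetilde H(f)=\frac{R(q_*)}{1-q_*\ell'(q_*)}\exp\sum(\alpha_i,\alpha_j)K'_{ij}(q_*),\]
which proves the claim.

A series of this shape is determined by its values when all $\alpha_j$ are multiples of $\alpha$. For those values, $H=\widetilde H$ by Steps 1 and 2.
\end{proof}

\subsection{Integrals over moduli of pairs}
\begin{proof}[Proof of Theorem \ref{B}]
Apply Theorem \ref{gauss} to the homogeneous components of the element $P$ of Proposition \ref{push}. By \eqref{order}, we may move $\mathbb E_v$ inside the residue. Then $\mathbb E_v(I(z))$ is a power series in $q$ and the coordinates of $f$, with coefficients in $\Q[z_i^{\pm1},(z_i-1)^{-1}]$. Substitute
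\begin{equation}\label{sub}z_i=A(y_i)+\frac12=\frac{y_i}{y_i-1}+O(q).\end{equation}
The coefficients become rational functions of the $y_i$. We can identify them by expanding at $y_i=1$, that is, at $z_i=\infty$. In this expansion,
\[I(z)=\exp\Big(u(\nabla g)-\sum_i\delta\cdot f(\bar z-z_i)\Big),\qquad g=f(x+\bar z)-\delta\sum_iL_{z_i}.\]
Put $\kappa_{ij}=\kappa(\nabla L_{z_i},\nabla L_{z_j})$. We have $v\cdot\delta=\chi$, $(\delta,f)=-\delta\cdot f$ and $(\delta,\delta)=-2$. So Lemmas \ref{res} and \ref{logs} give
\begin{align*}
\mu(v\cdot\nabla g)&=\cA(v\cdot f)-\chi\sum_i\sigma_i,\\
\tfrac12\kappa(\nabla g,\nabla g)&=\tfrac12\cC(f,f)+\cB(\delta\cdot f)+\sum_i\delta\cdot f(\bar z-z_i)-\sum_{i,j}\kappa_{ij},
\end{align*}
where $\cA,\cB,\cC$ are the $n$-variable versions. Hence
\[\mathbb E_v(I(z))=e^{\Phi^n_v(f)}\prod_iy_i^{-\chi}\prod_{i,j}e^{-\kappa_{ij}}.\]
By Lemma \ref{logs}(3), the last product absorbs both the Jacobian and the Vandermonde factor:
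\[e^{-\kappa_{ii}}dz_i=-\frac1{\Theta(y_i)^2}\frac{dy_i}{y_i},\qquad(z_j-z_i)e^{-\kappa_{ij}}=\frac{\Theta(y_i/y_j)}{\Theta(y_i)\Theta(y_j)}.\]
Finally, \eqref{sub} takes residues at $z_i=0$ to residues at $y_i=0$. Indeed, $z^jdz$ is exact for $j\ne-1$, and $d\log z$ has residue $1$ at $y=0$. Collecting the factors gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $D$ of minimal degree, Theorem \ref{B} with $n=1$, $r=0$ reads
\[\langle e^{\tau(f)}\rangle^X_{k,D}=(-1)^{k+1}[y^kq^{D^2/2}]\,\frac{e^{\Phi_v(f)}}{\Theta^2\Delta}.\]
Both sides vanish if $D^2<-2$. By Witt's theorem, any other effective class is taken to a class of minimal degree by a rational isometry. So the formula holds for all effective $D$ by Proposition \ref{mcf}(2). Now apply Proposition \ref{mcf}(1).
\end{proof}

\subsection{Modularity and anomaly equations}
Let $X$ be elliptic and $v=W+dF+k\omega$. Write $\Phi=\Phi_v(f)$ and $\cI=e^\Phi/\Theta^2\Delta$.

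The space $\Theta^{-2}\Delta^{-1}\cQ$ is preserved by $D_y$ and $D_q$, which raise the weight $\mathrm{wt}$ by $1$ and $2$. The partial derivatives $\partial_A$ and $\partial_{G_2}$ act on the factor $\cQ$. In index $-1$ these operators satisfy \cite[\S2.3]{OS}
\begin{equation}\label{comm}
[\partial_A,D_y]=-2,\quad[\partial_A,D_q]=D_y,\quad[\partial_{G_2},D_y]=-2\partial_A,\quad[\partial_{G_2},D_q]=-2\,\mathrm{wt}.
\end{equation}
For a polynomial $h=\sum d^ik^jh_{ij}$ with coefficients in this space, put $\{h\}=\sum D_q^iD_y^jh_{ij}$. Then
\begin{equation}\label{symbol}Z(e^{\tau(f)})=-\{\cI\},\qquad\{(D_q-d)h\}=\{(D_y-k)h\}=0,\end{equation}
where the first equation restates Theorem \ref{A}.

\begin{proof}[Proof of Theorem \ref{C}]
Give $s$ weight $-1$. Then $\zeta(s)$ and $\zeta(s+\sigma)$ are series in $s$ over $\cQ$, homogeneous of weight $1$. So $\cA(x^j)$, $\cB(x^j)$ and $\cC(x^i,x^j)$ lie in $\cQ$ and have weights $j-1$, $j$ and $i+j$. Since $v\cdot W=d$, $v\cdot F=1$ and $v\cdot1=k$, the claims on form and weight follow from \eqref{symbol}. The anomaly equations are proved next.
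\end{proof}

Let $\oint$ denote the coefficient of $x^{-1}$. Define a $\Lambda$-valued series $J$ and a scalar series $S$ by
\[(\gamma,J)=\sum_{j\ge0}j!\,\tau_j(\gamma)x^{-j-1},\qquad S=\sum_{j\ge1}(j-1)!\,\tau_j(F)x^{-j}.\]
Let $\eta_1,\dots,\eta_{20}$ be an orthonormal basis of $\{W,F\}^\perp\subset H^2(X,\C)$. Put $T_i\gamma=(F,\gamma)\eta_i-(\eta_i,\gamma)F$ and $\phi=F\cdot f$.

\begin{theorem}\label{hae}
We have
\begin{align*}
\partial_AZ(e^{\tau(f)})&=Z\big(\tau(f'+\pi^*\pi_*f-F\cup f)\,e^{\tau(f)}\big),\\
\partial_{G_2}Z(e^{\tau(f)})&=Z\big((\mathsf H_1+\mathsf H_2+\mathsf H_3)\,e^{\tau(f)}\big),
\end{align*}
where
\begin{align*}
\mathsf H_1&=-2\tau(F\cup f)\,\tau(f')-2\tau(F\cup f'),\\
\mathsf H_2&=\oint\Big(\phi\,(J,J-2f')+S\,(f',f'-2J)\Big),\\
\mathsf H_3&=20\,\tau(\phi F)-\sum_i\tau(T_if)^2.
\end{align*}
\end{theorem}

Without $\mathsf H_3$, these are the equations of \cite[Conjecture D]{OS} for $X\times\C\to\P^1\times\C$, written as generating series. The term $\mathsf H_3$ is the correction for the reduced class which also occurs in Gromov--Witten theory \cite{OPix}.

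\begin{proof}
Put $\Phi_g=\cA(v\cdot g)+\cB(\delta\cdot g)+\cC(f,g)$. Differentiating \eqref{symbol} in $f$ shows that inserting $\tau(g)$ multiplies $\cI$ by $\Phi_g$. Likewise, inserting $\tau(g)\tau(h)$ multiplies it by $\Phi_g\Phi_h+\cC(g,h)$; we call the last term the contraction. Set
\[a=\partial_d\Phi=\cA(\phi),\qquad c=\partial_k\Phi=\cA(\omega\cdot f).\]

\emph{The first equation.} Since $\partial_Ax=\partial_Ab=1$, we have $\partial_A\Phi=\Phi_{f'}+\cA(\delta\cdot f)$. By \eqref{comm}, $\partial_A\{\cI\}=\{(\partial_A+k\partial_d-2\partial_k)\cI\}$. So the left side multiplies $\cI$ by
\[\Phi_{f'}+\cA((1-\omega)\cdot f)+ka.\]
The operator $\pi^*\pi_*-F\cup{}$ sends $\gamma$ to $(F\cdot\gamma)(1-\omega)+((1-\omega)\cdot\gamma)F$. It is skew for the Mukai pairing, and its image is orthogonal to $\delta$. So the right side gives the same factor.

\emph{The left side of the second equation.} From now on we regard functions of $x$ as series in $s$ through \eqref{xb}. We use the notation $\partial$, $\zeta_i$, $\widehat g$ of \S\ref{hat}, and a prime means $d/dx$. Put
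\[\psi_0=W+dF-k\omega-b\,\delta,\qquad\psi=\psi_0+\partial(\widehat f-f),\qquad R(h)=\Res h\,(f',2\psi+\partial f).\]
Then $\Phi=\Res(f,\psi_0+\frac12\partial\widehat f)$ and $\Phi_g=\Res(g,\psi)$. If $h$ is a polynomial in $x$, then $R(h)=2\Phi_{hf'}$.

We have $\partial_{G_2}x=-2s$, $\partial_{G_2}b=0$ and $\partial_{G_2}\zeta_1=-2$. Together with \eqref{adj}, this gives
\[\partial_{G_2}\Phi=-R(s)-(\cA f,\cA f).\]
Expanding the Mukai pairing,
\[(\cA f,\cA f)=\sum_i\cA(\eta_i\cdot f)^2+2a\,\cA(W\cdot f)-2c\,\cA(1\cdot f).\]
By \eqref{comm},
\[\partial_{G_2}\{\cI\}=\big\{\big(\partial_{G_2}-2\partial_k\partial_A+2\partial_k^2-2(\mathrm{wt}+k\partial_k+d\partial_d)\partial_d\big)\cI\big\}.\]
Moreover $(\mathrm{wt}+k\partial_k+d\partial_d)\Phi=\Phi_{xf'}-\cA(W\cdot f)$ and $\mathrm{wt}\,a=\cA(x\phi')-a$. So the left side multiplies $\cI$ by
\[h_0=-R(s+ax+c)-2\cA(\omega\cdot f')-2\cA(x\phi')+22a-\sum_i\cA(\eta_i\cdot f)^2.\]

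\emph{The right side.} Let $h_i$ be the factor produced by $\mathsf H_i$. The operators $F\cup{}$ and $T_i$ are skew, so all terms involving $\cC$ outside $\Phi_{f'}$ cancel, and
\[h_1=-R(c+\cB(\phi))-2\cA(\omega\cdot f')-2\cB(\phi'),\qquad h_3=20a-\sum_i\cA(\eta_i\cdot f)^2.\]
For $h_2$, note that $\oint h=-\Res h\zeta_1$ and that $\psi$ has at most a simple pole. Hence inserting $J$ gives the factor $-\psi/\zeta_1$. Since $S'=-(F,J)$, inserting $S$ gives $s+\widehat\phi-\phi$.

The series
\[K(s,s')=\zeta_1(s-s')+\frac{\zeta_1(s)\zeta_1(s')}{(\zeta(s)-\zeta(s'))^2}\]
is regular at the origin. Its second term contributes nothing to the double residue against polynomials in $x(s)$ and $x(s')$. So the contraction of $(\gamma,J)$ at $s$ with $(\gamma',J)$ at $s'$ is $(\gamma,\gamma')K(s,s')/\zeta_1(s)\zeta_1(s')$. Taylor expansion gives
\begin{equation}\label{K}K:=K(s,s)=-2G_2+\frac{\zeta_3}{6\zeta_1}-\frac{\zeta_2^2}{4\zeta_1^2},\qquad\int_0^sK(s',s)\,ds'=\zeta+\frac{\zeta_2}{2\zeta_1}.\end{equation}
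Put $\epsilon=\phi/\zeta_1$. Since $\dim\Lambda=24$, we obtain
\[h_2=-R(s+\widehat\phi)-\Res\epsilon\big((\psi,\psi)+24K\big)-\Res\phi'\Big(2\zeta+\frac{\zeta_2}{\zeta_1}\Big).\]

\emph{Comparison.} With $\lambda=ax-\cB(\phi)$, the difference $h_1+h_2+h_3-h_0$ equals
\[R(\lambda-\widehat\phi)-\Res\epsilon\big((\psi,\psi)+24K\big)+2\Res\phi'\Big(x-b-\zeta-\frac{\zeta_2}{2\zeta_1}\Big)-2a.\]
Put $e_1=\Res\epsilon$ and $e_2=\Res\epsilon b$, and note that $(\psi_0,\psi_0)=2d-2kb-2b^2$. Lemmas \ref{rauch} and \ref{div} now show that
\[(h_1+h_2+h_3-h_0)\,\cI=2(D_q-d)(e_1\cI)-2(D_y-k)(e_2\cI).\]
By \eqref{symbol}, the right side is annihilated by $\{\,\cdot\,\}$.
\end{proof}

\section{Computations}\label{s4}
\subsection{Residues}\label{hat}
Write $\Res=\Res_{s=0}$, $\partial=d/ds$ and $\zeta_i=\partial^i\zeta$. The function $\zeta$ is odd and $2\pi i$-periodic, and $\zeta(s+\log q)=\zeta(s)-1$. For a Laurent series $g$, define
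\[\widehat g(s)=\Res_{s'=0}g(s')\big(\zeta(s-s')+\zeta(s')\big).\]
This is a combination of $1,\zeta,\zeta_1,\dots$ with the same polar part as $g$. In this notation $\cC(g,h)=\Res h\,\partial\widehat g$.

All the residues $\Res\zeta_i\zeta_j$ vanish, by parity or by integration by parts. Hence $\Res(\widehat g-g)\zeta=0$, so $\widehat g-g=O(s)$. Expanding $\Res(\widehat g-g)\,\partial(\widehat h-h)=0$ gives
\begin{equation}\label{adj}\Res g\,\partial\widehat h=\Res h\,\partial(\widehat g-g).\end{equation}
The definition also gives
\begin{equation}\label{per}\widehat g(s+\log q)=\widehat g(s)-\Res g,\qquad\widehat g(-\sigma)=-\Res gb.\end{equation}

\begin{lemma}\label{res}
For polynomials $g,h$,
\[\mu(\nabla g)=\Res g,\qquad\kappa(\nabla g,\nabla h)=\Res h\,\partial\widehat g,\]
where on the right $g$ and $h$ are evaluated at $\zeta(s)-\frac12$.
\end{lemma}
\begin{proof}
We have $\nabla g(p(w))=g(p(w))-g(p(w/q))$. So $\mu(\nabla g)$ is the difference of the averages of $g(p)$ over the circles $|w|=\rho$ and $|w|=\rho/|q|$, where $|q|<\rho<1$. The only pole between them is $w=1$. Setting $w=e^{-s}$ gives the first formula.

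For the second, note that $\kappa(g,h)$ is the average of $g(p(w))\,h(p(w'))\,(D_yA)(w'/w)$ over circles with $|q|<|w'|<|w|<1$. The kernel is elliptic, so the same argument applies in $w$. It produces residues at $w=1$ and at $w=w'/q$. The latter contributes a polynomial in $p(w')$ times $dp(w')$, which integrates to zero. The former is an elliptic function of $w'$ with poles only on $q^\Z$, and we repeat the argument in $w'$.
\end{proof}

\subsection{Theta functions}
\begin{lemma}\label{logs}
Let $z=\zeta(\sigma)+\frac12$ and $z_i=\zeta(\sigma_i)+\frac12$. The following hold as Laurent series in $\sigma$ and the $\sigma_i$.
\begin{enumerate}
\item $\mu(\nabla L_z)=\sigma$.
\item $\kappa(\nabla L_z,\nabla h)=h(-z)+\Res h(\zeta-\frac12)\,b$ for every polynomial $h$.
\item $\exp\kappa(\nabla L_{z_1},\nabla L_{z_2})=(z_2-z_1)\Theta(y_1)\Theta(y_2)/\Theta(y_1/y_2)$. For $y_1=y_2=y$ this equals $-\Theta(y)^2D_yA(y)$.
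\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{res} to each coefficient of $L_z\in\Q[x][[z^{-1}]]$. In powers of $\sigma$,
\[L:=L_z(\zeta(s)-\tfrac12)=\log\Big(1+\frac\sigma s\Big)+\log U(s,\sigma)-\log(\sigma z),\]
where
\[U(s,\sigma)=\frac{s\sigma(\zeta(s)+\zeta(\sigma))}{s+\sigma}\in1+s\sigma\,\Q[[q,s,\sigma]].\]
Only the first term of $L$ has poles in $s$. For a power series $\beta$,
\[\Res\log(1+\sigma/s)\,\partial\beta=\beta(0)-\beta(-\sigma).\]
This gives (1). It also shows that $\partial\widehat L=\zeta(s+\sigma)-\zeta(s)$, expanded in powers of $\sigma$. A residue in this expansion is the sum of the residues at $s=-\sigma$ and $s=0$, which gives (2).

For (3), let $\theta(s)=\Theta(e^s)/s$ and write
\[\partial\widehat L_1=\Big(\frac1{s+\sigma_1}-\frac1s\Big)+\partial\log\frac{\theta(s+\sigma_1)}{\theta(s)}.\]
Only products of a polar term with a regular term contribute to $\Res L_2\,\partial\widehat L_1$. Their sum is
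\[\log U(-\sigma_1,\sigma_2)+\log\frac{\theta(\sigma_1)\theta(\sigma_2)}{\theta(\sigma_1-\sigma_2)},\]
and exponentiating gives (3).
\end{proof}

\subsection{A variational formula}
We keep the notation of the proof of Theorem \ref{hae}. Let $\D=e_1D_q-e_2D_y$, acting with $s,d,k$ fixed. We use the heat equation
\begin{equation}\label{heat}D_q\log\Theta=\tfrac12(A^2+D_yA)+3G_2,\qquad D_q\zeta=\tfrac12\zeta_2+\zeta\zeta_1.\end{equation}
The next lemma is a form of Rauch's variational formula.

\begin{lemma}\label{rauch}
$2\D\Phi=R(\lambda-\widehat\phi)-\Res\epsilon\big((\psi,\psi)-(\psi_0,\psi_0)\big)$.
\end{lemma}
\begin{proof}
By \eqref{per} and \eqref{heat}, the function $\D x-\zeta_1\widehat\epsilon+\widehat\phi-ax$ is elliptic in $s$. Its only possible pole is $s=0$. Since $\zeta_1\widehat\epsilon-\widehat\phi=\zeta_1(\widehat\epsilon-\epsilon)-(\widehat\phi-\phi)$, this pole is at most simple, so the function is constant. At $s=-\sigma$ we have $x=0$, $\D x=-e_2\zeta_1=\zeta_1\widehat\epsilon$ and $\widehat\phi=-\cB(\phi)$. Therefore
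\begin{equation}\label{Dx}\D x=\zeta_1\widehat\epsilon+\lambda-\widehat\phi.\end{equation}

Let $g,h$ be polynomials in $x$ and let $c_1,c_2$ be constants. Put
\[\Xi=c_1s+c_2\log\frac{\Theta(ye^s)}{\Theta(e^s)}+\widehat h,\qquad\Psi=\partial\Xi=c_1+c_2b+\partial\widehat h.\]
The function $\D\Xi-\widehat\epsilon\,\Psi$ is meromorphic and $2\pi i$-periodic. By \eqref{per}, it changes by a constant under $s\mapsto s+\log q$, and it is regular at $s=-\sigma$. At $s=0$ it has the same polar part as $\varpi=h'\D x-\widehat\epsilon\,\Psi$. So it differs from $\widehat\varpi$ by a constant, and
\[\D\Psi=\partial(\widehat\epsilon\,\Psi)+\partial\widehat\varpi.\]
By \eqref{Dx}, $\varpi=h'(\lambda-\widehat\phi)-\widehat\epsilon\,(\Psi-\partial h)$. Integration by parts, \eqref{adj} and \eqref{Dx} now give
\[\D\Res g\Psi=\Res(\lambda-\widehat\phi)\big(g'\Psi+h'\partial(\widehat g-g)\big)-\Res\widehat\epsilon\,(\Psi-\partial h)\,\partial(\widehat g-g).\]
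In the last term we may replace $\widehat\epsilon$ by $\epsilon$, because the other factors together have at most a simple pole. Apply this formula to the components of the two terms in $2\Phi=2\Res(f,\psi_0)+\Res(f,\partial\widehat f)$ and add.
\end{proof}

\begin{lemma}\label{div}
With $K$ as in \eqref{K},
\[D_qe_1-D_ye_2-\D\log(\Theta^2\Delta)=\Res\Big(\epsilon b^2-12\epsilon K+\phi'\Big(x-b-\zeta-\frac{\zeta_2}{2\zeta_1}\Big)\Big)-a.\]
\end{lemma}
\begin{proof}
The classical addition formulas for the Weierstrass functions read
\begin{gather*}
(b-A)\big(\zeta_1(s)-\zeta_1(\sigma)\big)=\tfrac12\big(\zeta_2(s)-\zeta_2(\sigma)\big),\\
(b-A)^2+\zeta_1(s)+\zeta_1(\sigma)+\zeta_1(s+\sigma)+6G_2=0.
\end{gather*}
Together with \eqref{heat}, they give
\[D_qx-b\,D_yx=\zeta_2+\zeta_1(x-b),\qquad-D_yb=b^2-2Ab+2D_q\log\Theta+\zeta_1.\]
Also $D_q\zeta_1=\frac12\zeta_3+\zeta_1^2+\zeta\zeta_2$ and $D_q\log\Delta=-24G_2$. Differentiating under the residue, the left side of the lemma becomes
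\[\Res\Big(\epsilon b^2+24G_2\epsilon+\phi'\Big(x-b+\frac{\zeta_2}{\zeta_1}\Big)-\phi\,\frac{\zeta_3+2\zeta\zeta_2}{2\zeta_1^2}\Big).\]
Since $\Res\partial(\phi\zeta/\zeta_1)=0$, we have $\Res\phi\,\zeta\zeta_2/\zeta_1^2=\Res\phi'\zeta+a$. The two sides of the lemma therefore differ by
\[\frac32\Res\Big(\phi'\frac{\zeta_2}{\zeta_1}+\phi\frac{\zeta_3}{\zeta_1^2}-2\phi\frac{\zeta_2^2}{\zeta_1^3}\Big)=\frac32\Res\partial\Big(\phi\frac{\zeta_2}{\zeta_1^2}\Big)=0.\qedhere\]
\end{proof}

\end{document}
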